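\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=0em}

\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}
  {\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}
\newcommand{\alg}{\textup{\textsc{alg}}}
\newcommand{\opt}{\textup{\textsc{opt}}}
\newcommand{\relay}{\textup{\textsc{Relay}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{\textbf{The $2k-1$ Conjecture for Time-Optimal $k$-Server Is False}}
\author{Claude}
\date{Autonomous unpublished manuscript}

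\begin{document}
\maketitle

\begin{abstract}
\noindent
In the time-optimal $k$-server problem, the servers move in parallel and a step
costs the longest distance that any of them covers. Frei, Komm, Stocker, and
Whittington proved a lower bound of $2k-1$ on the deterministic competitive
ratio and conjectured that this ratio can be achieved on every metric space.
We refute the conjecture with a lower bound of $\frac{\sqrt{17}}{2}k-O(\log k)$,
which exceeds $2.06k$ for large $k$. It fails already for two servers, where we
prove a lower bound of $2+\sqrt7/2>3.32$.

We also show what the conjecture overlooks. If the algorithm is told how much
time an optimal solution has used so far, then the ratio $2k-1$ is achievable on
every metric space, and this is optimal. Finally, we raise the lower bound for
randomized algorithms from $k+H_k-1$ to $(1+1/e)k-O(1)$, which refutes a second
prediction of the same authors.
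\end{abstract}

\section{Introduction}

In the \emph{$k$-server problem} of Manasse, McGeoch, and Sleator~\cite{MMS},
an online algorithm controls $k$ servers in a metric space. It must bring one of
them to each requested point before it sees the next request. Its movements can
be charged in two ways.

\begin{description}
\item[The distance model.] A step costs the sum of the distances that the
servers cover. This is the classical problem.
\item[The time model.] A step costs the largest of these distances, that is, its
duration if all servers move at once at unit speed. This is the
\emph{time-optimal $k$-server problem}.
\end{description}

Frei, Komm, Stocker, and Whittington~\cite{FKSW} recently showed that the time
model is the harder one: it has a deterministic lower bound of $2k-1$. They
ended their paper with a counterpart of the $k$-server conjecture.

\begin{conjecture}[Frei et al.~\cite{FKSW}]\label{conj:main}
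On every metric space, some deterministic algorithm is $(2k-1)$-competitive in
the time model.
\end{conjecture}

They also suggested that a randomized ratio of $c$ in the distance model should
turn into $c+k-1$ in the time model. We show that both predictions are off by a
term linear in $k$.

\subsection{Related Work}

\paragraph*{The Distance Model.}
Manasse et al.~\cite{MMS} proved a deterministic lower bound of $k$ and matched
it for $k=2$. Koutsoupias and Papadimitriou~\cite{KP} showed that the
work-function algorithm is $(2k-1)$-competitive. A recent preprint of Coester,
Koutsoupias, and Zbysi\'nski~\cite{CKZ} shows that it is $k$-competitive. For
randomized algorithms, Bubeck, Coester, and Rabani~\cite{BCR} proved a lower
bound of $\Omega(\log^2k)$, and a recent preprint~\cite{OAI} gives a matching
upper bound. Our proofs use none of these results.

\paragraph*{The Time Model.}
The model was proposed by Fiat, Rabani, and Ravid~\cite{FRR}. Koutsoupias and
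Taylor~\cite{KT} observed that a ratio of $c$ in the distance model gives a
ratio of $ck$ in the time model. This accounts for the first three upper bounds
in Table~\ref{tab:results}. They also obtained the ratio $k(k+1)/2$ on trees,
with an algorithm whose servers may stop inside edges, and a lower bound of $3$
for two servers on the line.

Besides $2k-1$, Frei et al.~\cite{FKSW} proved lower bounds of $k+1$ on the line
and of $k+H_k-1$ for randomized algorithms. Their bounds of $2k-1$ and $k+H_k-1$
rest on a pattern that we use as well. The adversary requests a \emph{hub} that
any offline server could have reached, and then requests points near the
positions that the algorithm has had to give up. Schwede~\cite{Sch} studies a
variant on the line in which a server stays at the request it serves, and views
it as one period of a server problem with clocks. Lomachenko~\cite{Lom} proves
that the offline problem is NP-hard.

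\begin{table}[t]
\centering\small
\caption{Competitive ratios in the time model on general metric spaces.}
\label{tab:results}
\medskip
\begin{tabular}{llll}
\toprule
& Previous lower bound & New lower bound & Upper bound\\
\midrule
Deterministic, large $k$ & $2k-1$ \cite{FKSW} & $2.06k$ [Th.~\ref{thm:large}]
  & $k^2$ \cite{CKZ,KT}\\
Deterministic, $k=2$ & $3$ \cite{KT} & $3.32$ [Th.~\ref{thm:two}]
  & $4$ \cite{MMS,KT}\\
Randomized, large $k$ & $k+H_k-1$ \cite{FKSW} & $1.36k$ [Th.~\ref{thm:rand}]
  & $O(k\log^2k)$ \cite{OAI,KT}\\
Deterministic, with a clock & $2k-1$ \cite{FKSW} & ---
  & $2k-1$ [Th.~\ref{thm:clock}]\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Contribution}

In the instances behind the bound of $2k-1$, the algorithm does not know
\emph{where} the offline servers have gone, but it does know \emph{how long}
they have traveled. We show that $2k-1$ is the exact price of the first kind of
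uncertainty, and that the second kind costs extra.

To see how time can be hidden, consider requests that alternate between two
nearby points. They are free for an offline solution with two servers there, but
they take time for a solution with only one. An algorithm with a single server
there cannot tell which case it faces. If it waits before fetching a second
server, then it pays for the wait on top of the fetch. If it does not wait, then
the adversary can trigger expensive fetches with almost no offline time.

We prove the following results, in this order.
\textbf{(1)}~If the requests carry the running cost of an optimal solution, then
there is a strictly $(2k-1)$-competitive deterministic algorithm on every metric
space (Theorem~\ref{thm:clock}).
Without this information, deterministic algorithms have lower bounds of
\textbf{(2a)}~$\frac{\sqrt{17}}2k-O(\log k)$ (Theorem~\ref{thm:large}) and
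\textbf{(2b)}~$2+\sqrt7/2$ for two servers on weighted trees
(Theorem~\ref{thm:two}). Thus Conjecture~\ref{conj:main} is false for $k=2$ and
for every $k\ge1000$.
\textbf{(3)}~Randomized algorithms have a lower bound of $(1+1/e)k-O(1)$ on a
finite graph whose ratio in the distance model is $O(\log k)$
(Theorem~\ref{thm:rand}).

The spaces in (2a) and (2b) are unbounded weighted graphs. On finite spaces, we
obtain (2a) only for the strict competitive ratio. We do not improve the upper
bounds for algorithms without a clock, and we do not determine the order of
growth of the optimal ratio.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $H_n=\sum_{i\in[n]}1/i$.

\paragraph*{\boldmath The $k$-Server Problem.}
Let $(M,d)$ be a metric space. A \emph{configuration} is a map
$C\colon[k]\to M$, and it \emph{occupies} the points in its image. A step from
$C$ to $C'$ costs $\max_id(C(i),C'(i))$. Given an initial configuration $C_0$
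and requests $r_1,\dots,r_n$, a \emph{solution} is a sequence $C_1,\dots,C_n$ in
which $C_j$ occupies $r_j$. When we describe an offline solution, we allow extra
steps between requests, since merging consecutive steps does not increase the
cost. A weighted graph stands for the shortest-path metric on its vertices, so
servers cannot stop inside edges. This is also the default in~\cite{FKSW}.

\paragraph*{Online Algorithms and Competitive Analysis.}
An online algorithm $\alg$ chooses $C_j$ knowing only $r_1,\dots,r_j$. We write
$\alg(I)$ for its cost on an instance $I$, and $\opt(I)$ for the optimal cost.
The algorithm is \emph{$c$-competitive} if there is a constant $\alpha$ with
$\alg(I)\le c\cdot\opt(I)+\alpha$ for all $I$. It is \emph{strictly}
$c$-competitive if this holds with $\alpha=0$. For randomized algorithms,
$\alg(I)$ is the expected cost on a fixed instance. Changing $C_0$ affects only
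$\alpha$, so we may choose $C_0$ in our lower bounds.

\paragraph*{Pinning.}
Let $\alg$ be deterministic and competitive, and let $S$ be a set of at most $k$
points. To \emph{pin} $S$ means to keep requesting a point of $S$ that $\alg$
does not occupy, until $\alg$ occupies all of $S$. If the space has a positive
minimum distance, as all our spaces do, then this process ends. Otherwise the
cost of $\alg$ would grow without bound while the optimal cost stays bounded.

\section{Results}

\subsection{Upper Bounds}

We first show that the conjectured ratio is correct when time is not hidden.

\begin{definition}
In a \emph{timed instance}, each request $r_j$ is revealed together with a
number $t_j$, where $0=t_0\le t_1\le\dots\le t_n$. It is promised that there is
a solution whose $j$-th step costs at most $t_j-t_{j-1}$ for every $j\in[n]$.
\end{definition}

\begin{theorem}\label{thm:clock}
On every metric space, there is a deterministic online algorithm that serves
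every timed instance at cost at most $(2k-1)t_n$.
\end{theorem}

If $t_j$ is the cost of the first $j$ steps of an optimal solution, then the
algorithm is strictly $(2k-1)$-competitive. The factor is optimal. Indeed, the
offline solution in the lower bound of Frei et al.~\cite{FKSW} makes one step of
cost $1$ per phase, and their argument is unaffected if each request carries the
number of its phase.

Our algorithm partitions the requests into chains, as in the online partitioning
of up-growing orders~\cite{Fel}. It revises the partition along augmenting
paths, as the \textsc{Permutation} algorithm for online matching
does~\cite{KPr,KMV}. The point is that a whole augmenting path can be carried
out in one parallel step.

An \emph{event} $a$ has a point $p(a)$ and a time $t(a)$. There are $k$ initial
events $(C_0(i),0)$ and one event $(r_j,t_j)$ for each request. For a request
event $b$, we write $a\prec b$ if $a$ is initial or an earlier request, and
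\[ d(p(a),p(b))\le t(b)-t(a). \]
A \emph{plan} assigns to each request event $b$ seen so far a
\emph{predecessor} $a\prec b$, such that no event is the predecessor of two
requests. Its \emph{weight} is the sum of the times of the predecessors. A plan
always exists: take the promised solution and assign to each request the
previous event of the server that serves it.

A plan splits the events into $k$ chains, whose last events we call its
\emph{ends}. By the triangle inequality, the displayed inequality holds whenever
$a$ comes before $b$ in a chain.

\begin{lemma}\label{lem:path}
Let $\Pi$ be a plan of maximum weight for the first $j-1$ requests, and let
$b_0$ be the event of request $j$. Then there are events $a_1,\dots,a_m$ and
$b_1,\dots,b_{m-1}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item In $\Pi$, the event $a_i$ is the predecessor of $b_i$ for all $i<m$, and
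$a_m$ is an end.
\item Making $a_i$ the predecessor of $b_{i-1}$ for all $i\in[m]$ gives a plan
of maximum weight for the first $j$ requests.
\item $t(a_i)\ge t(a_m)$ for all $i\in[m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
View plans as bipartite matchings between predecessors and requests. Let $\Pi'$
be a plan of maximum weight for $j$ requests whose symmetric difference with
$\Pi$ is as small as possible. One component of this difference is a path that
starts at the request $b_0$ and stops at an end of $\Pi$. Any other component
could be switched in both plans, which would change their weights by opposite
amounts. Both weights are maximal, so both changes would be zero, contrary to
the choice of $\Pi'$. This proves (i) and (ii).

For (iii), change $\Pi$ by making $a_{l+1}$ the predecessor of $b_l$ for
$i\le l<m$. The result is a plan for $j-1$ requests, and its weight exceeds that
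of $\Pi$ by $t(a_m)-t(a_i)$. This difference cannot be positive.
\end{proof}

\begin{definition}[Algorithm \relay]
\relay{} maintains a plan $\Pi$ of maximum weight and keeps one server at the
point of each end. On request $j$, it applies Lemma~\ref{lem:path}. Let $e_i$ be
the end of the chain of $\Pi$ that contains $a_i$. It erases all cycles from the
walk $e_1,\dots,e_m$ and obtains distinct ends $f_1=e_1,f_2,\dots,f_l=a_m$. In a
single step, it moves the server of $f_1$ to $r_j$ and, for each $i<l$, the
server of $f_{i+1}$ to $p(f_i)$. It then updates $\Pi$ as in
Lemma~\ref{lem:path}(ii).
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:clock}]
The update replaces the end $a_m$ by $b_0$ and keeps all other ends. Hence the
servers are again at the ends after the step.

Let $\tau=t(a_m)$. All events before $b_0$ have time at most $t_{j-1}$. By
Lemma~\ref{lem:path}(iii) and $a_1\prec b_0$,
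\[ d(r_j,p(e_1))\le\bigl(t_j-t(a_1)\bigr)+\bigl(t(e_1)-t(a_1)\bigr)
   \le t_j+t_{j-1}-2\tau. \]
For $i<m$, the event $b_i$ lies in the chain of $e_i$, and $a_{i+1}\prec b_i$.
Thus
\begin{align*}
d(p(e_i),p(e_{i+1}))
&\le\bigl(t(e_i)-t(b_i)\bigr)+\bigl(t(b_i)-t(a_{i+1})\bigr)
   +\bigl(t(e_{i+1})-t(a_{i+1})\bigr)\\
&\le 2t_{j-1}-2\tau.
\end{align*}
The step therefore costs at most $2(t_j-\tau)-(t_j-t_{j-1})$.

The sum of the times of the ends grows by exactly $t_j-\tau$ in this step. It
starts at $0$ and never exceeds $kt_n$. Hence the total cost is at most
$2kt_n-t_n$.
\end{proof}

\subsection{Lower Bounds for Deterministic Algorithms}

We now return to ordinary instances.

\paragraph*{\boldmath Lower Bound of $2.06k$ on General Metric Spaces.}
The following theorem is our main result. Its bound exceeds $2k-1$ for every
$k\ge1000$.

\begin{theorem}\label{thm:large}
For every $k\ge1000$, there is a metric space on which no deterministic
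algorithm for the time-optimal $k$-server problem has a competitive ratio below
\[ \frac{\sqrt{17}}2\,(k-\log_2k-4)-15. \]
\end{theorem}

\begin{proof}
The adversary first spreads the servers out along rays, at a ratio of about
$2k$. It then makes the offline servers meet in pairs, except that one pair is a
server short. The algorithm has to search for that pair. It pays the full price
of $2$ per server and unit of offline time for its movements alone, so any time
it spends waiting is an excess. We show that it cannot avoid this excess.

\step{Description of the metric space.}
Choose $m\in\{\lceil\log_2k\rceil,\lceil\log_2k\rceil+1\}$ such that $k-m$ is
even. Define $n$ by $k=2n+m+2$, and let $T=2^m$ and $\eps=1/k$. Note that
$T\ge k\ge2n$. The finite weighted graph $G$ has three parts.
\begin{itemize}
\item There are $m+3$ \emph{hubs} $z_0,\dots,z_{m+2}$, pairwise joined by edges
of length $1$.
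\item There are $k-1$ \emph{rays}. Ray $a$ is a path on the points
$(a,0),\dots,(a,m)$. The point $(a,0)$ is joined to every hub by an edge of
length $1$, and the edge from $(a,j-1)$ to $(a,j)$ has length $2^{j-1}$. Thus
$(a,j)$ has distance $2^j$ from the hubs. We call $(a,m)$ the \emph{tip}.
\item For each pair $P$ of rays, there are two \emph{twins} $c_P$ and $c'_P$,
joined by an edge of length $\eps$. Each twin is joined to both tips of $P$ by
edges of length $T$.
\end{itemize}
The \emph{territory} of $P$ consists of its two rays and its two twins. All
servers start at $z_0$.

\begin{claim}\label{clm:dist}
\begin{enumerate}[label=(\roman*)]
\item Every point outside ray $a$ has distance at least $2^j$ from $(a,j)$.
\item Every point outside the territory of $P$ has distance at least $2T$ from
both twins of $P$.
\item The distance from any point to the set $\{c_P,c'_P\}$ is an integer.
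\end{enumerate}
\end{claim}

\begin{claimproof}
A path can enter a ray only from a hub, or by an edge of length $T$ at the tip.
This gives (i). A path to a twin of $P$ from outside the territory thus needs
length $T$ to reach a tip of $P$ and length $T$ after that, which gives (ii).
Two twins have the same edges to all other points. Hence a shortest path to
$\{c_P,c'_P\}$ uses no edge of length $\eps$, which gives (iii).
\end{claimproof}

The space for the theorem consists of one copy of $G$ scaled by $\lambda$ for
each positive integer $\lambda$, with all copies of $z_0$ identified. Suppose
that an algorithm is $c$-competitive on this space with additive constant
$\alpha$. Take the copy with some $\lambda\ge\alpha$. Mapping all other copies
to $z_0$ increases no distance. After rescaling, we therefore obtain an
algorithm $\alg$ on $G$ with
\begin{equation}\label{eq:comp}
\alg(I)\le c\cdot\opt(I)+1\qquad\text{for all }I.
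\end{equation}
We show that \eqref{eq:comp} implies $c\ge\sqrt{17}\,n-15$. This suffices, since
$2n\ge k-\log_2k-4$.

\step{Description of the instances, first stage.}
Initially, all $k-1$ rays are \emph{active}. The stage has phases
$j=1,\dots,m$, and phase $j$ starts with $k-j$ active rays. In phase $j$, the
adversary sets $S=\{z_0,\dots,z_j\}$ and does the following $k-j-1$ times.
\begin{quote}
Pin $S$. Choose an active ray $a$ that has not been chosen in this phase and
contains no server of $\alg$. Request $(a,j)$ and add it to $S$.
\end{quote}
The one active ray that was not chosen then becomes inactive.

A suitable ray always exists. After $i$ choices, $j+1+i$ servers are needed for
$S$. This leaves $k-j-1-i$ servers for $k-j-i$ unchosen active rays. By
Claim~\ref{clm:dist}(i), the request $(a,j)$ costs at least $2^j$. The first
stage therefore costs $\alg$ at least
\begin{equation}\label{eq:stage1}
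\sum_{j=1}^m(k-j-1)2^j\ \ge\ 2n(2T-2)\ \ge\ (4n-2)T.
\end{equation}

An offline solution first sends one server to each point $(a,0)$ and leaves one
at $z_0$, at cost $1$. At the start of phase $j$, it makes one step of cost
$2^{j-1}$. In this step, the server of each ray $a$ that will be chosen advances
to $(a,j)$, and the server of the remaining active ray goes to $z_j$. The total
cost is $T$. At the end, this solution occupies $z_0,\dots,z_m$ and the tips of
the $2n+1$ rays that are still active.

\step{Description of the instances, second stage.}
This stage is an infinite sequence of rounds, and our instances are prefixes of
it. The adversary maintains a family of disjoint pairs of active rays, called
\emph{open} pairs. Initially there are none. In each round, it first pins the
set of all hubs and all points $c_P$ with $P$ open. It then does one of two
things.
\begin{description}
\item[Attack.] If the territory of some open pair $P$ contains only one server
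of $\alg$, it pins $\{c_P,c'_P\}$. If this takes $q$ requests, then the
\emph{size} of the attack is $(q+1)\eps$.
\item[Opening.] Otherwise, it chooses a pair $P$ of active rays that is disjoint
from all open pairs and has no server of $\alg$ in its territory. It requests
$c_P$ and declares $P$ open.
\end{description}

\begin{claim}\label{clm:open}
If no attack is possible, then fewer than $n$ pairs are open and an opening is
possible. It costs $\alg$ at least $2T$.
\end{claim}

\begin{claimproof}
Let $i$ pairs be open, so that $u=2n+1-2i$ active rays are unused. At least
$m+3$ servers are on hubs, and at least $2i$ are in the disjoint territories of
the open pairs. This leaves at most $u-2$ other servers. Hence $u\ge2$, and so
$i<n$.

Suppose that $s$ of these other servers are on twins. Then at least $s+2$ unused
rays contain no server. These rays form $\binom{s+2}2>s$ pairs, so one of the
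pairs has no server on its twins either. The cost follows from
Claim~\ref{clm:dist}(ii).
\end{claimproof}

\begin{claim}\label{clm:attack}
An attack of size $x$ costs $\alg$ at least $x+(2-3\eps)T$.
\end{claim}

\begin{claimproof}
At the end of an attack on $P$, two servers are on the twins of $P$. One of them
started outside the territory. Its distance to $\{c_P,c'_P\}$ thus drops from at
least $2T$ to $0$, and by Claim~\ref{clm:dist}(iii) it drops by an integer $p$
in each step. The step costs at least $p$. It also costs at least $\eps$,
because the requested point was not occupied. Whether $p\le0$ or $p\ge1$, the
cost is therefore at least $\eps+(1-\eps)p$. Summing over the $q$ steps gives
$q\eps+(1-\eps)2T\ge x+(2-3\eps)T$.
\end{claimproof}

\step{Offline cost.}
For a given prefix, let $X(P)$ be the total size of the attacks on $P$.

\begin{claim}\label{clm:off}
Consider a prefix that ends with a complete round. If fewer than $n$ pairs are
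open, then its optimal cost is at most $2T$. Otherwise, it is at most
$2T+X(P^*)$ for every open pair $P^*$.
\end{claim}

\begin{claimproof}
We extend the solution for the first stage by one step of cost $T$. If fewer
than $n$ pairs are open, then the two servers of every open pair go to its
twins, and the servers of two unused rays go to $z_{m+1}$ and $z_{m+2}$. All
requests of the second stage are then free.

Otherwise, we do the same for every open pair except $P^*$. One server of $P^*$
goes to $c_{P^*}$. Its other server and the server of the one unused ray go to
$z_{m+1}$ and $z_{m+2}$. Only the attacks on $P^*$ now require movement. The
server at $c_{P^*}$ follows the $q$ requests of such an attack and then returns,
at cost at most $(q+1)\eps$.
\end{claimproof}

\step{Cost analysis.}
Every round costs $\alg$ at least $T$, so by \eqref{eq:comp} the optimal cost
grows without bound. By Claim~\ref{clm:off}, exactly $n$ pairs are eventually
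open, and $X(P)$ tends to infinity for each of them. Let $\xi_PT$ be the size of
the first attack on $P$. Let $\varphi(\ell)$ be the fraction of the $n$ pairs
with $\xi_P\le\ell$.

For $\ell\in[0,1]$, let $I_\ell$ be the prefix that ends with the first round
after which $n$ pairs are open and at most one of them has $X(P)\le\ell T$. A
round changes $X$ for at most one pair, and a newly opened pair has $X(P)=0$.
Hence exactly one pair $P_\ell$ has $X(P_\ell)\le\ell T$ in $I_\ell$.
Claim~\ref{clm:off} gives
\begin{equation}\label{eq:opt}
\opt(I_\ell)\le(2+\ell)T.
\end{equation}

By \eqref{eq:stage1} and Claim~\ref{clm:open}, the first stage and the openings
cost $\alg$ at least $(6n-2)T$. Every pair $P\ne P_\ell$ has suffered attacks of
total size more than $\ell T$. It has therefore been attacked at least once, and
at least twice if $\xi_P\le\ell$. Claim~\ref{clm:attack} and $\eps\le1/(2n)$
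yield
\begin{equation}\label{eq:alg1}
\begin{aligned}
\alg(I_\ell)/T&\ge 6n-2+(n-1)\ell+(2-3\eps)\bigl(n-1+n\varphi(\ell)-1\bigr)\\
&\ge n\bigl(8+\ell+2\varphi(\ell)\bigr)-10.
\end{aligned}
\end{equation}
The prefix $I_0$ contains the first attack on every pair except $P_0$. Since
$\sum_P\min\{\xi_P,1\}=n\int_0^1(1-\varphi)$, we also get
\begin{equation}\label{eq:alg2}
\begin{aligned}
\alg(I_0)/T&\ge 6n-2+(2-3\eps)(n-1)+\sum_{P\ne P_0}\min\{\xi_P,1\}\\
&\ge n\Bigl(8+\int_0^1(1-\varphi)\Bigr)-10.
\end{aligned}
\end{equation}

Suppose that $c<\sqrt{17}\,n-15$. As $k\ge1000$, this bound exceeds $4n$. After
increasing $c$ if necessary, we can thus write $c=(4+\eta)n$ with $0\le\eta<1$.
Let $\delta=11/n$. Combining \eqref{eq:comp} and \eqref{eq:opt} with
\eqref{eq:alg1} and \eqref{eq:alg2} gives
\[ 1-\varphi(\ell)\ \ge\ 1-\eta-\frac{3+\eta}2\,\ell-\frac\delta2
\qquad\text{and}\qquad
\int_0^1(1-\varphi)\ \le\ 2\eta+\delta. \]
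The first inequality says that many first attacks are long, and the second says
that their average length is small. We integrate the first from $0$ to
$2(1-\eta)/(3+\eta)\le2/3$ and compare it with the second. This gives
\[ \frac{(1-\eta)^2}{3+\eta}\le2\eta+\frac{4\delta}3,
\qquad\text{and so}\qquad
(4+\eta)^2\ge17-\frac{16\delta}3\ge17-\frac{59}n. \]
Hence $c\ge\sqrt{17}\,n-59/\sqrt{17}>\sqrt{17}\,n-15$, a contradiction.
\end{proof}

A strictly $c$-competitive algorithm on $G$ satisfies \eqref{eq:comp}, which
gives the following.

\begin{corollary}
The bound of Theorem~\ref{thm:large} holds for the strict competitive ratio on a
finite metric space with $O(k^2)$ points.
\end{corollary}

\paragraph*{\boldmath Lower Bound of $3.32$ for Two Servers.}
For $k=2$, Conjecture~\ref{conj:main} predicts the ratio $3$, which is
achievable on trees if servers may stop inside edges~\cite{KT}. It is not
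achievable if they may not.

\begin{theorem}\label{thm:two}
For every $c<2+\sqrt7/2$, there is a locally finite tree with positive integer
edge lengths on which no deterministic algorithm for the time-optimal $2$-server
problem is $c$-competitive.
\end{theorem}

\begin{proof}
The adversary keeps two offline solutions in play. One keeps its servers far
apart, and the other keeps them together. Requests to two nearby points are free
for the second solution. The first has to pay for them, but it uses the time to
walk its other server farther away. Once the algorithm has brought both its
servers to the two points, the adversary requests the far server's position and
repeats the game there.

\step{Description of the metric space.}
We may assume $c>3$. Then $\gamma=c-(2c-3)^2/4$ is positive, and
\begin{equation}\label{eq:gamma}
\rho^2-(2c-3)\rho+c\ge\gamma\qquad\text{for all real }\rho.
\end{equation}
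Choose integers $R\ge16/\gamma$ and $N\ge1+10(2c-4)/\gamma$, and let
$\eps_n=R^{N-n}$ for $0\le n\le N$.

Let $M_0$ be a two-way infinite path with edges of length $\eps_0$. For
$n\in[N]$, obtain $M_n$ from $M_{n-1}$ by attaching to every vertex $v$ a new
one-way infinite path with edges of length $\eps_n$. Denote the vertices of this
path by $v=v[n,0],v[n,1],v[n,2],\dots$. The space is $M_N$, and both servers
start at a vertex $o$ of $M_0$. Let $\pi_n$ map each vertex to the nearest
vertex of $M_n$. This map increases no distance.

Suppose that $\alg$ is $c$-competitive with additive constant $\alpha$.

\step{Situations.}
A \emph{situation of level} $n\in[N]$ consists of a request sequence, distinct
vertices $u,v\in M_{n-1}$, and numbers $W\ge L$, such that
\begin{enumerate}[label=(\roman*)]
\item $\alg$ has a server at $u$ after the sequence,
\item some solution of cost at most $L$ ends at $\{u,v\}$, and
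\item some solution of cost at most $W$ ends at $\{u,u[n,1]\}$.
\end{enumerate}
Let $A$ be the cost of $\alg$ on the sequence, and let $x$ be the position of
its other server. Define
\[ D=d(u,v),\qquad g=W-L,\qquad \theta=\min\{D,d(x,v)\},\qquad
   U=cW+\alpha-A+\theta. \]
The \emph{value} of the situation is $U/(D+g)$.

Pinning $\{u,v\}$ would cost $\alg$ at least $\theta$ and would be free for the
solution in (ii). Hence
\begin{equation}\label{eq:pin}
cL+\alpha-A-\theta\ge0.
\end{equation}
In particular, all values are nonnegative. If the value is at least $\rho$, then
adding \eqref{eq:pin} to $U\ge\rho(D+g)$ gives
\begin{equation}\label{eq:sum}
2(cL+\alpha-A)+(c-\rho)g\ge\rho D.
\end{equation}

\begin{claim}\label{clm:step}
Let $n<N$ and $0\le\rho\le2c-4$. If all situations of level $n+1$ have value at
least $\rho$, then all situations of level $n$ have value at least
$\rho+\gamma/10$.
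\end{claim}

\begin{claimproof}
Take a situation of level $n$, and let $u'=u[n,1]$. As long as one of $u$ and
$u'$ is not the image under $\pi_n$ of a server of $\alg$, the adversary
requests it. These requests alternate, starting with $u'$. Each costs $\alg$ at
least $\eps_n$ and is free for the solution in (iii). Hence there is only a
finite number $q\ge0$ of them. Let $s=q\eps_n$.

Follow the image under $\pi_{n-1}$ of the server that started at $x$. Its
distance to $u$ drops from at least $D-\theta$ to $0$. In each step, it drops by
an integer multiple $p$ of $R\eps_n$. As in Claim~\ref{clm:attack}, that step
costs at least $\eps_n+(1-1/R)p$. The $q$ requests therefore cost $\alg$ at
least $s+D-\theta-D/R$. Comparing with the solution in (iii) gives
\begin{equation}\label{eq:wait}
s\le U-D+D/R.
\end{equation}

The adversary now requests $u^+=v[n,q]$. The images of both servers under
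$\pi_n$ are in $\{u,u'\}$, so this costs $\alg$ at least $D+s$. Let $v^+$ be the
last of the $q$ alternating requests, or $v^+=u$ if $q=0$.

The solution in (ii) serves the alternating requests with one server, while its
other server walks from $v$ to $v[n,q]$. It ends at $\{u^+,v^+\}$, at cost at
most $L^+=L+s$. The solution in (iii) makes one step, in which it moves one
server from $u'$ to $u^+$ and the other from $u$ to $u^+[n+1,1]$. Its cost is
then at most $W^+=W+D+s+\eps_n$. We have reached a situation of level $n+1$.
Since $\eps_n\le D/R$, its parameters satisfy
\begin{gather*}
D^+\ge D+s,\qquad g^+\le g+D+D/R,\\
cL^++\alpha-A^+\le U-cg+(c-2)s-2D+D/R.
\end{gather*}
We insert these bounds into \eqref{eq:sum} for the new situation. As
$0\le\rho\le c$, this gives
\[ 2U+(2c-4-\rho)s\ \ge\ (c+\rho)g+(4-c+2\rho)D-(2+c-\rho)D/R. \]
The coefficient of $s$ is nonnegative, so we can apply \eqref{eq:wait}. With
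$3c-2<8$, we obtain
\[ (2c-2-\rho)U\ \ge\ (c+\rho-8/R)(D+g). \]
By \eqref{eq:gamma}, $8/R\le\gamma/2$, and $2c-2-\rho<5$, the value is at least
\[ \rho+\frac{\rho^2-(2c-3)\rho+c-8/R}{2c-2-\rho}\ \ge\ \rho+\frac\gamma{10}.
\qedhere \]
\end{claimproof}

\step{Cost analysis.}
We start with $\rho=0$ at level $N$ and apply Claim~\ref{clm:step} repeatedly.
By the choice of $N$, every situation of level $1$ has value at least $2c-4$.

Now let $u,v\in M_0$ lie at distance $T$ from $o$ on opposite sides, and pin
$\{u,v\}$. This gives a situation of level $1$ with $D=2T$, $L=T$, $\theta=0$,
and $A\ge T$. We can take $W=3T$, by moving one server from $u$ to $u[1,1]$ and
the other from $v$ to $u$. The value is at most $(3c-1)/4+\alpha/(4T)$. Since
$c>3$, this is less than $2c-4$ for large $T$, a contradiction.
\end{proof}

\subsection{Lower Bounds for Randomized Algorithms}

\paragraph*{\boldmath Lower Bound of $(1+1/e)k$ on Finite Graphs.}
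Frei et al.~\cite{FKSW} obtain the bound $k+H_k-1$ from phases that begin with
one hub request. We use $h$ hub requests, and their bound is the case $h=1$. The
random repetitions below also follow their proof. The constant $1/e$ arises from
a harmonic sum, much as in online bipartite matching~\cite{KVV}.

\begin{theorem}\label{thm:rand}
Let $h\in[k]$ and $\eps>0$. There is a finite unweighted graph of diameter at
most $2$ on which no randomized algorithm for the time-optimal $k$-server
problem has a competitive ratio below $k+h(H_k-H_h)-\eps$. For
$h=\lceil k/e\rceil$, this is $(1+1/e)k-O(1)$.
\end{theorem}

\begin{proof}
\textit{Description of the metric space.}
Let $q\ge4k$ be a prime. The vertices are the one-dimensional subspaces of
$\mathbb F_q^{k+2}$. Two distinct vertices are adjacent if they are orthogonal
under the standard bilinear form. For a set $P$ of vertices, let $P^\perp$ be
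the set of vertices orthogonal to all of $P$. Each vertex of $P^\perp$ is within
distance $1$ of each vertex of $P$. Counting dimensions gives
\begin{equation}\label{eq:perp}
|P^\perp|>q\ \text{ if }|P|\le k,\qquad\quad
0<|\{p,x\}^\perp|\le|\{p\}^\perp|/q\ \text{ if }p\ne x.
\end{equation}
In particular, the diameter is at most $2$.

\step{Description of the distribution of instances.}
An instance consists of phases. At the start of a phase, the offline servers
occupy a set $P$ of $k$ distinct \emph{origins}. The phase introduces $k$ new
points $y_1,\dots,y_k$. Each $y_i$ is drawn uniformly from a \emph{pool}, after
the origins and $y_1,\dots,y_{i-1}$ have been removed from it.
\begin{itemize}
\item For $i\le h$, the pool is $P^\perp$.
\item For $i>h$, we first choose an origin $p$ uniformly among those not yet
chosen in this phase. The pool is $\{p\}^\perp$.
\end{itemize}
By \eqref{eq:perp} and $q\ge4k$, at least half of each pool remains after the
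removal.

The first request of the phase is $y_1$. For $i\ge2$, the point $y_i$ ends a
\emph{segment} of requests. With probability $\beta=1/(2k+1)$, the next request
is $y_i$. Otherwise, it is a uniformly random point among $y_1,\dots,y_{i-1}$,
and the segment continues. The points $y_1,\dots,y_k$ are the origins of the
next phase.

\step{Offline cost per phase.}
One step of cost $1$ suffices. The server at each chosen origin moves to the
corresponding point $y_i$. The other $h$ servers move to $y_1,\dots,y_h$.

\step{Online cost per phase.}
Fix a deterministic algorithm. For $i>h$, let $u_i=k+h+1-i$, which is the number
of origins not chosen before $y_i$. Let $\mu_i=1$ for $i\le h$, and let
$\mu_i=1+h/u_i$ for $i>h$. Consider a request of segment $i$, and condition on
all earlier random choices.

Suppose first that the algorithm occupies $y_1,\dots,y_{i-1}$ and that the
request is $y_i$. Then $y_i$ is already occupied with probability at most
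$2k/q$. If $i>h$, then only $k-i+1=u_i-h$ servers can be on origins. Hence the
chosen origin $p$ is unoccupied with probability at least $h/u_i$. In that case,
consider a server at a vertex $x\ne p$. It is within distance $1$ of $y_i$ only
if $y_i=x$ or $y_i\in\{p,x\}^\perp$, which by \eqref{eq:perp} has probability at
most $4/q$. So the request then costs at least $2$ with probability at least
$1-4k/q$. Adding the probabilities of cost at least $1$ and of cost at least
$2$, we see that the expected cost of $y_i$ is at least $(1-4k/q)\mu_i$. This
also covers $i=1$.

Suppose now that one of $y_1,\dots,y_{i-1}$ is unoccupied. It is requested with
probability at least $(1-\beta)/k=2\beta\ge\beta\mu_i$, and it then costs at
least $1$.

In both cases, each request of segment $i$ has expected cost at least
$\beta(1-4k/q)\mu_i$. The expected length of the segment is $1/\beta$. The
expected cost of a phase is therefore at least
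\[ \Bigl(1-\frac{4k}q\Bigr)\sum_{i=1}^k\mu_i
  =\Bigl(1-\frac{4k}q\Bigr)\bigl(k+h(H_k-H_h)\bigr). \]

\step{Applying Yao's principle.}
By averaging, the same bound holds for every randomized algorithm. An instance
with $N$ phases has optimal cost at most $N$. Choosing $q$ large and letting $N$
tend to infinity proves the theorem.
\end{proof}

On this graph, all nonzero distances are $1$ or $2$. The $2H_k$-competitive
marking algorithm for paging~\cite{Mark} is therefore $4H_k$-competitive in the
distance model. Hence the suggested correspondence between $c$ and $c+k-1$ fails
on this graph for large $k$. Given the upper bound of~\cite{OAI}, it also fails
for the worst-case ratios over all metric spaces.

\section{Conclusion}

The ratio $2k-1$ is exactly what a deterministic algorithm can achieve when it
knows how much time an optimal solution has used. Without this knowledge, the
ratio is larger by at least a constant factor.

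Our deterministic counterexamples use two features of general metric spaces.
They use unboundedness to make the additive constant irrelevant. They use long
edges to keep the algorithm from moving a server while it waits. We do not know
whether Conjecture~\ref{conj:main} holds on bounded spaces or on unweighted
graphs, or whether it holds for any $k$ between $3$ and $999$. For two servers,
the optimal ratio lies between $3.32$ and $4$.

The main open question is how much hidden time can cost. In our constructions,
it costs a constant amount per server, and we expect this to be the truth.

\begin{conjecture}
There is a deterministic $O(k)$-competitive algorithm for the time-optimal
$k$-server problem on every metric space.
\end{conjecture}

\end{document}
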